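\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Degree of the holonomy map]{On the degree of the holonomy map for equivariant minimal surfaces in $\CH^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The components of the moduli space of equivariant minimal surfaces in $\CH^2$ carry two labels: the Toledo invariant and the Euler number of the normal bundle. Every convex cocompact surface group is the holonomy of a minimal surface, but the holonomy only fixes the first label. This article computes the degree of the holonomy map on each component, over all representations which uniformise a disc bundle. The degree is one when the normal bundle has the Euler number of the disc bundle, and zero otherwise. So almost every complex hyperbolic disc bundle contains a closed immersed minimal surface with the normal bundle of the zero section, and every one contains a limit of such surfaces. The same count holds for $\RH^4$. The proof uses Smith theory to pass to a finite cover in which the closed problem can be cut open to a Plateau problem in a handlebody. The solutions of that problem are then followed through crossing changes of the boundary.
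\end{abstract}

\maketitle

\section{Introduction.}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ and let $N$ be $\CH^2$ or $\RH^4$, scaled so that the maximum of its sectional curvature is $-1$. Let $\rho$ be a representation of $\pi_1\Sigma$ by orientation preserving isometries of $N$. An equivariant minimal surface with holonomy $\rho$ is a non-constant $\rho$-equivariant map of the universal cover of $\Sigma$ into $N$ which is conformal and harmonic for some marked conformal structure. It may have branch points.

For $\CH^2$ the moduli space of these surfaces is well understood. Loftin and McIntosh \cite{LofM} sorted those which are not $\pm$-holomorphic into families $\caV(d_1,d_2)$, according to the numbers of anti-complex and complex points. McIntosh \cite{McI} proved that, once the branched surfaces are removed, these families are the connected components of a smooth manifold $\caV$ with the same dimension as the character variety. We use $\caV(d_1,d_2)$ for these components. The indices range over the non-negative integers with
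\begin{equation}\label{eq:range}
2d_1+d_2<6(g-1),\qquad d_1+2d_2<6(g-1),
\end{equation}
and they are related to the Toledo invariant and the normal bundle by
\begin{equation}\label{eq:labels}
\tau=\tfrac23(d_2-d_1),\qquad \chi(T\Sigma^\perp)=2(g-1)-d_1-d_2 .
\end{equation}

Much less is known about the holonomy map from this moduli space to the character variety. The use of it to study convex cocompact representations is singled out in \cite{LofM} as an outstanding challenge. By a theorem of Goldman and Wentworth \cite{GolW} each of these representations has a minimal surface of least area. But minimising area gives no control over $\chi(T\Sigma^\perp)$, so it does not say in which component the surface lies. The aim of this article is to find the component.

Call $\rho$ a \emph{disc bundle representation} when it is a convex cocompact embedding and the compactification of $X=N/\rho$ by its ideal boundary is a closed disc bundle over $\Sigma$. The Euler number $e$ of this bundle is the self-intersection number of $\Sigma$ in $X$. There are many examples, both real \cite{GroLT} and complex \cite{GolKL,AnaGG,BotG,Bro}. When $\rho$ is almost Fuchsian its unique minimal surface is a section of the bundle, and so $\chi(T\Sigma^\perp)=e$. In general there may be many minimal surfaces, and each double point changes $\chi(T\Sigma^\perp)$ by $\pm2$.

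After a small generic perturbation of the metric of $X$, the minimal surfaces $f$ homotopic to $\Sigma$ are immersed, non-degenerate and finite in number. We show in \S4 that
\[
P(X)=\sum_f(-1)^{\ind f}\,t^{\chi(T\Sigma_f^\perp)}\in\Z[t,t^{-1}],
\]
where $\ind f$ is the Morse index, does not depend on the perturbation. No perturbation is needed if the surfaces already have these properties. Our main result evaluates this polynomial.

\begin{thm}\label{thm:count}
For every disc bundle representation into the isometry group of $\CH^2$ or $\RH^4$, with Euler number $e$, one has $P(X)=t^e$.
\end{thm}

This gives the degree of the holonomy map on each of McIntosh's components. We omit the maximal Toledo invariant, for which the surface is a complex geodesic.

\begin{thm}\label{thm:degree}
Let $\caQ$ be the open set of disc bundle representations into $PU(2,1)$ with Euler number $e$ and Toledo invariant $\tau$, where $|\tau|<2(g-1)$, and suppose it is not empty. Then the equations \eqref{eq:labels}, with $\chi(T\Sigma^\perp)=e$, define a component $\caV(d_1,d_2)$, and the following hold.
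\begin{enumerate}
\item Almost every $\rho\in\caQ$ has finitely many minimal surfaces, all non-degenerate and in $\caV$. Their signed count is $1$ on $\caV(d_1,d_2)$ and $0$ on every other component.
\item Every $\rho\in\caQ$ is the holonomy of a possibly branched surface in the closure of $\caV(d_1,d_2)$.
\end{enumerate}
\end{thm}

There is no cancellation in $\caV(0,0)$, which consists of the minimal Lagrangian surfaces. So topology alone decides whether these exist.

\begin{cor}\label{cor:lag}
Let $\rho$ be a disc bundle representation into $PU(2,1)$. If $(\tau,e)\neq(0,2g-2)$ it has no equivariant minimal Lagrangian immersion. If $(\tau,e)=(0,2g-2)$ it has at most one, and almost every such $\rho$ has exactly one. Every such $\rho$ has one if branch points are allowed.
\end{cor}

Counting minimal surfaces by a degree goes back to Tomi and Tromba \cite{TomT}, and we use it in the form given by White \cite{Whi87,Whi89}. The closest precedent for Theorem \ref{thm:count} is due to Fine \cite{Fin}. He counts minimal discs in $\RH^4$ by their self-linking number, and evaluates the count for an unknotted boundary by moving it to a round circle. Following Ekholm and Shende \cite{EkhS}, he also suggests a relation with the HOMFLYPT polynomial, and the crossing changes in \S5 are prompted by this. That branch points occur in codimension two is a theorem of B\"ohme and Tromba \cite{BohT} for discs in $\R^4$ and of Moore \cite{Moo} for closed surfaces. For $\tau=0$ the generic finiteness in Theorem \ref{thm:degree} was proved by Biswas, Guin and Kumar \cite{BisGK}.

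The new difficulty is that $\rho$ cannot in general be deformed to a representation whose minimal surfaces are known. We deform other things instead. Modulo an odd prime $p$, the polynomial $P$ is determined by its value on any cover obtained by a sequence of cyclic covers of degree $p$ (\S7). In a suitable cover one closed geodesic has a very wide tube. There we can change the metric, in the spirit of \cite{GroT,FarJ}, so that every minimal surface passes through a thin flat neck, and then cut the neck (\S6). What remains is a Plateau problem in a handlebody (\S5). Each band of the spanning surface can be given two full twists by an isotopy, or by two crossing changes. Comparing the two shows that the count is concentrated in a single degree. This use of the belt trick is familiar from the skein theory of $S^1\times S^2$ \cite{GilZ}. Sections 2 to 4 supply the analysis.

\section{Definitions.}

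A function on a Riemannian $4$-manifold is \emph{$2$-convex} when its Hessian has non-negative trace on every tangent $2$-plane, and \emph{strictly} so when the trace is positive. Such a function is subharmonic on minimal surfaces. A co-oriented hypersurface is \emph{strictly $2$-convex} when its second fundamental form has positive trace on each of its tangent $2$-planes. It is then locally the zero set of a strictly $2$-convex function.

Call a compact oriented Riemannian $4$-manifold $(M,\g)$ \emph{admissible} when the following two conditions hold.
\begin{enumerate}
\item[(A)] There is a smooth function $\phi$ with $\tr_\Pi\nabla^2\phi>K(\Pi)$ for every tangent $2$-plane $\Pi$, where $K$ is the sectional curvature.
\item[(B)] The boundary is strictly $2$-convex outside finitely many disjoint compact pieces. Each of these has a flat neighbourhood, with cyclic fundamental group, in which $M$ is convex. We allow corners, at which $M$ is locally an intersection of such domains.
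\end{enumerate}
A smooth strictly convex neighbourhood of the convex core of $X$ is admissible, with $\phi=0$.

A \emph{problem} consists of an admissible $M$, a compact connected oriented surface $S$ with $\chi(S)<0$, an isomorphism $\iota:\pi_1S\to\pi_1M$, and an immersion $L$ of $\partial S$ into the smooth part of $\partial M$. The surface $S$ may be closed. We suppose $L$ is \emph{framed} by a vector field $n$ tangent to $\partial M$ and nowhere tangent to $L$. We also suppose it is embedded, except possibly at finitely many crossings. A \emph{crossing} is a Euclidean chart in which $M=\{x_4\geq0\}$ and $L$ consists of the two segments
\begin{equation}\label{eq:cross}
A=\{x_2=x_3=x_4=0\},\qquad B=\{x_1=x_4=0,\ x_3=\delta\}.
\end{equation}
The \emph{offset} $\delta$ may be zero. Between successive crossings $L$ is required to pass through the strictly $2$-convex part of $\partial M$.

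A \emph{solution} is a map $f:S\to M$, conformal and harmonic for some complex structure, which induces $\iota$ up to conjugacy and restricts on $\partial S$ to a monotone parametrisation of $L$. Solutions are taken up to reparametrisation, with the smooth topology. They are smooth up to the boundary \cite{HeiH}. By (B) and the strong maximum principle no interior point maps to $\partial M$, since otherwise $f(S)$ would lie in one of the flat pieces. By Hopf's lemma $f$ is then an immersion along $\partial S$, transverse to $\partial M$. Hence $n$ is nowhere tangent to $f$. When $f$ is an immersion we write $e(f)$ for the Euler number of its normal bundle relative to $n$. This is locally constant in families.

\begin{lem}\label{lem:basic}
Let $f:F\to M$ be a compact branched minimal surface in an admissible manifold.
\begin{enumerate}
\item If $\partial F$ is smooth and free of branch points, with geodesic curvature $k_g$ and outward conormal $\nu$, then
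\begin{equation}\label{eq:GB}
\int_F(\tr_{TF}\nabla^2\phi-K(TF))\leq-2\pi\chi(F)+\int_{\partial F}(k_g+\partial_\nu\phi).
\end{equation}
In particular, the solutions of a compact family of problems have bounded area.
\item If $F$ is a disc, the diameter of $f(F)$ is at most a constant times the length of $f(\partial F)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Delta(\phi\circ f)=\tr_{TF}\nabla^2\phi$, and the curvature of $F$ is at most $K(TF)$. So (1) is the Gauss--Bonnet formula, in which branch points contribute with the favourable sign. The same two facts show that $e^{2\phi}f^*\g$ has negative curvature, so the logarithm of its density is subharmonic. By the Fej\'er--Riesz inequality for such densities \cite{Bec}, every diameter of the parameter disc has at most half the length of the boundary in this metric. This gives (2).
\end{proof}

\section{Compactness.}

\begin{prop}\label{prop:compact}
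Let $f_k$ be solutions of a smoothly convergent sequence of problems. After passing to a subsequence there is a set $I$ of crossings, whose offsets tend to zero, and for each $i\in I$ an arc $\alpha_i\subset S$ joining its two strands, with the following properties.
\begin{enumerate}
\item The conformal structures and the maps converge smoothly on compact subsets of $S\setminus\bigcup\alpha_i$.
\item Each $\alpha_i$ is the middle of a conformal strip $[-T_k,T_k]\times[0,\pi]$, with $T_k\to\infty$, which is mapped into the chart of the crossing. The two ends of the strip converge to half-strips in the limit surface.
\end{enumerate}
If $I$ is empty the limit is a solution.
\end{prop}
\begin{proof}
Mark points on $L$ away from the crossings, at least three on each component and at least three between successive crossings, and pull them back to $\partial S$. If two points of $\partial S$ have nearby images, then either they are close in the parameter of $L$ or they lie on the two strands of a crossing with small offset.

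Give the double of $S$, punctured at the marked points, its hyperbolic metric. We may suppose that a fixed collection of simple geodesics is pinched while the rest of the surface converges. Each of these geodesics has a collar whose modulus tends to infinity. Since area is bounded, the collar contains core curves with arbitrarily short image. As $\iota$ is injective, no closed curve in $S$ is pinched. So the pinched geodesics are doubles of arcs. If the ends of such an arc were close in the parameter of $L$, it would cut off a disc containing at most one marked point, again because $\iota$ is injective. This is impossible for a geodesic. Therefore each arc joins the strands of a crossing, and by the same reasoning no crossing has two arcs. The part of a collar between two arcs with short image has no marked points on its sides, so its whole boundary has short image. Lemma \ref{lem:basic}(2) now gives (2).

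Away from the arcs, the Courant--Lebesgue lemma surrounds each point by a small circle, or semicircle at $\partial S$, with short image. The diameter of such a semicircle contains at most one marked point, so it also has short image. Hence the $f_k$ are equicontinuous, by Lemma \ref{lem:basic}(2). In Fermi coordinates along $L$ the boundary conditions are Dirichlet for three components and Neumann for the fourth. If the gradients were unbounded, rescaling and the linear estimates would produce a non-constant limit, contrary to equicontinuity. The same estimates then give (1). The limit is weakly monotone on the boundary, and Hopf's lemma makes it strictly so.
\end{proof}

We need the shape of the strips in (2). Write $\zeta=s+i\theta$ for their coordinate, with $\theta=0$ mapping to $A$.

\begin{lem}\label{lem:helicoid}
At a crossing in $I$ the offset $\delta$ is non-zero for large $k$. Let $H$ be the helicoid
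\[
x_1+ix_2=\pm\frac{2\delta}{\pi}\sinh(s/2)\,e^{\pm i\theta/2},\qquad x_3=\frac{\delta\theta}{\pi},\qquad x_4=0 .
\]
For a suitable choice of the signs, and after a bounded translation in $s$, the following holds. Given $\epsilon>0$ there is $T_0$ such that $|df_k-dH|\leq\epsilon|dH|$ on $|s|\leq T_k-T_0$ for all large $k$.
\end{lem}
\begin{proof}
Write $T=T_k$. The coordinates of $f_k$ are harmonic. By the boundary conditions,
\[
x_1=\operatorname{Re}a,\qquad x_2=\operatorname{Im}b,\qquad x_3=\delta\theta/\pi+\operatorname{Im}c,\qquad x_4=\operatorname{Im}d,
\]
where $a=\sum a_je^{j\zeta/2}$ and $b,c,d$ are similar series. The coefficients are real and $O(e^{-|j|T/2})$. Only odd $j$ occur in $a,b$, and only even $j\neq0$ in $c,d$. Conformality is the equation
\begin{equation}\label{eq:conf}
(a')^2=(b')^2+(c'+\delta/\pi)^2+(d')^2 .
\end{equation}
Let $a_j^*=\lim e^{|j|T/2}a_j$, and likewise for the other series. Those with $j>0$ are the coefficients of the limit map on one half-strip, and those with $j<0$ on the other.

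No component of the limit surface lies in $\partial M$, because its boundary meets the strictly $2$-convex part. So $x_4>0$ inside both half-strips, and integrating against $\sin\theta$ gives $d^*_{\pm2}\neq0$. The leading term of \eqref{eq:conf} on each half-strip gives $|a^*_{\pm1}|=|b^*_{\pm1}|$. If this number vanished, the next term would give $(c^*_{\pm2})^2+(d^*_{\pm2})^2=0$. So it does not vanish. Since $x_1$ is monotone on $\theta=0$ and $x_2$ is monotone on $\theta=\pi$, we have $a^*_1a^*_{-1}<0<b^*_1b^*_{-1}$. The constant term of \eqref{eq:conf} is now
\[
\delta^2/\pi^2=\tfrac12(b_1b_{-1}-a_1a_{-1})+O(e^{-2T})=(|a^*_1a^*_{-1}|+o(1))\,e^{-T}.
\]
Hence $\delta\neq0$. After the translation which makes $a_1=-a_{-1}$, the terms with $j=\pm1$ and the term $\delta\theta/\pi$ give $H$ up to a relative error $o(1)$. The remaining terms have relative size $O(e^{(|s|-T)/2})$.
\end{proof}

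For a solution $f$ and a crossing, let $\ell(f)>0$ be the distance between the two strands in the metric induced on $S$.

\begin{cor}\label{cor:gap}
For a compact family of problems with a common crossing there are $c,C>0$ such that $\ell(f)\leq c$ implies $\ell(f)\leq C|\delta|$.
\end{cor}
\begin{proof}
Otherwise there are solutions with $\ell(f_k)\to0$ and $\ell(f_k)>k|\delta|$. The first condition puts the crossing in $I$. By Lemma \ref{lem:helicoid} the arc $s=0$ then has length $(1+o(1))|\delta|$, which contradicts the second.
\end{proof}

So for $|\delta|<c/2C$ the solutions fall into two open sets: those with $\ell(f)<c/2$, which we call \emph{pinched} at the crossing, and those with $\ell(f)>c$. None is pinched when $\delta=0$.

\section{Counting solutions.}

A branched minimal surface is \emph{prime} when it is injective over a dense open subset of its domain. By unique continuation, a closed surface which is not prime factors through a branched cover of degree greater than one \cite{GulOR}. So closed solutions are prime. Solutions with boundary are also prime: two distinct sheets with the same image could be continued to $\partial S$, where they would contradict the generic injectivity of $L$.

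Fix an open set $U$, relatively compact in the interior of $M$, which meets all the solutions under consideration. By a \emph{perturbation} we mean a small change of $\g$ supported in $\bar U$, together with a small change of $L$ in $\partial M$. We take these of class $C^r$ for a large finite $r$. The next lemma is local, and does not need $\iota$ to be surjective.

\begin{lem}\label{lem:branch}
Consider pairs consisting of a perturbation and a prime solution of the perturbed problem. The immersed pairs form a Banach manifold whose projection to the space of perturbations is Fredholm of index $0$. The branched pairs lie in countably many Banach manifolds whose projections are Fredholm of index at most $-2$.
\end{lem}
\begin{proof}
Let $(j_0,f_0)$ be a solution for which $df_0$ vanishes to order $m_i$ at the points $z_1,\ldots,z_p$, and put $m=\sum m_i\geq0$. Choose a family $\caJ$ of complex structures, equal to $j_0$ near $\partial S$ and the $z_i$, which is a chart for the Teichm\"uller space of $(S,z_1,\ldots,z_p)$. It has a slice $\caJ_0$ of codimension $2p$ which is a chart for the Teichm\"uller space of $S$. Consider pairs $(j,f)$ with $j\in\caJ$ and $f$ a $C^{k,\alpha}$ map near $f_0$ taking $\partial S$ into $L$, where $m+2<k\ll r$. We impose two sets of equations:
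\begin{enumerate}
\item[(i)] the derivative of the energy $E(j,f)$ vanishes in the directions of $f$ and of $\caJ_0$;
\item[(ii)] $\partial_z^lf(z_i)=0$ for $1\leq l\leq m_i$, in local coordinates.
\end{enumerate}
Every nearby solution with the same orders of branching satisfies these after reparametrisation. For a fixed perturbation the system is Fredholm of index $2p-8m$. We claim that, when the metric also varies, the cokernel has dimension at most $4m$. Discarding that many equations then gives a manifold whose projection has index at most $2p-4m$. This is at most $-2$ when $m>0$, and when $m=0$ nothing is discarded.

An element of the cokernel consists of $\mu\in T\caJ_0$, a distributional vector field $W$ along $f_0$, and a functional on the jets in (ii). The Hessian of $E$ is symmetric. So away from the $z_i$ the pair $(\mu,W)$ solves the linearised harmonic map equation with its boundary conditions. At $z_i$ the equation has a source made of the pure derivatives $\partial_z^l,\partial_{\bar z}^l$, $l\leq m_i$, of a point mass. Hence $W=O(|z|^{-m_i})$ and $\nabla W=O(|z|^{-m_i-1})$. The linearised Hopf differential of $(\mu,W)$ is therefore holomorphic, real on $\partial S$, and has at most simple poles at the $z_i$. It annihilates $T\caJ$, so it vanishes. Thus $(\mu,W)$ is an infinitesimal deformation through conformal harmonic maps, and the normal part $W^\perp$ is a Jacobi field on $S\setminus\{z_i\}$.

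Near an injective point in $U$ take a variation of $\g$ which vanishes along $f_0$ and has arbitrary normal derivative. Pairing with it shows that $W^\perp=0$ there, and so everywhere by unique continuation. Hence $W=df_0(\xi)$ for a vector field $\xi$ tangent to $\partial S$, and $\mu$ is a constant multiple of $\bar\partial\xi$. Near $z_i$ the field $\xi$ is meromorphic with a pole of order at most $2m_i$.

Suppose its principal parts vanish. Then $\mu$ is trivial in Teichm\"uller space, so $\mu=0$, and $\xi=0$ because $\chi(S)<0$. Now $W$ is supported at the $z_i$. If it were non-zero its source would contain a mixed derivative at top order. So $W$ and the functional both vanish. The cokernel therefore injects into the space of principal parts, which has real dimension $4m$.
\end{proof}

At an immersed solution the linearised problem is the Jacobi operator $J$ on normal fields vanishing on $\partial S$. We normalise $J$ to be bounded below, so that $J+\lambda$ is invertible for large $\lambda$. The path $J+\lambda$, $\lambda\geq0$, orients the determinant line of $J$, continuously in families. This orientation gives a non-degenerate solution the sign $(-1)^{\ind f}$ (cf.\ \cite{Whi87,Whi89}).

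Let $\caZ$ be a compact open subset of the solutions of a problem. Fredholm maps are locally proper, so $\caZ$ has a neighbourhood in which the solutions of every small perturbation still form a compact set. By Lemma \ref{lem:branch} and the Sard--Smale theorem, for a generic small perturbation these solutions are immersed and non-degenerate. Summing over them, set
\[
P(\caZ)=\sum_f(-1)^{\ind f}\,t^{e(f)}.
\]

\begin{prop}\label{prop:degree}
The polynomial $P(\caZ)$ does not depend on the perturbation, and is additive in $\caZ$. If $\caZ$ is a compact open subset of the solutions of a path of problems, its fibres all have the same polynomial.
\end{prop}
\begin{proof}
By Lemma \ref{lem:branch} a generic perturbation of the path has no branched solutions near $\caZ$. Its solutions there form a compact oriented one-dimensional cobordism, and $e(f)$ is constant on each component.
\end{proof}

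When no offset vanishes, Proposition \ref{prop:compact} allows us to take all the solutions for $\caZ$. We then speak of the polynomial of the problem. For closed $S$ we write it $P(M)$. Closed minimal surfaces in $X$ lie in the convex core, so this defines $P(X)$.

\section{The Plateau problem in a handlebody.}

\begin{thm}\label{thm:ribbon}
Let $M$ be admissible with smooth strictly $2$-convex boundary $Y$. Let $R\subset Y$ be a compact oriented surface with non-empty boundary and $\chi(R)<0$, whose inclusion induces an isomorphism $\pi_1R\to\pi_1M$. Suppose that every properly embedded arc of $R$ is the transverse intersection of $R$ with an embedded sphere in $Y$. Take $S=R$ and $L=\partial R$, framed by the normal to $R$ in $Y$. Then the polynomial of this problem is a constant.
\end{thm}

First we show that the geometry near the boundary can be chosen freely. Call a metric $dr^2+h_r$ on $Y\times[-1,1]$ a \emph{shell} when $\dot h_r>0$, that is, when the slices are strictly convex. Shells form a convex set.

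\begin{lem}\label{lem:shell}
Given a compact family of shells, there is a corresponding family of admissible manifolds, each obtained by attaching to a rescaled copy of $M$ a collar which ends with the part $r\geq0$ of the shell. A framed link has the same polynomial in the new boundary as in $Y$.
\end{lem}
\begin{proof}
Extend $\g$ and $\phi$ to a thin exterior collar on which (A) holds and the slices are strictly $2$-convex. On the outer half of it, multiply the slice metrics by a rapidly increasing function of $r$, so that the slices become strictly convex. Rescale so that they are much smaller than every slice of every shell, and continue the collar with slowly increasing metrics $k_r$. Then pass to the shell by $(1-\beta)k_r+\beta h_r$, where $\beta$ increases from $0$ to $1$ on $[-1,0]$. This metric increases with $r$.

All slices of the collar are strictly $2$-convex. So some function of $r$ vanishes near $M$, is $2$-convex, and is strictly so wherever the metric has been altered. Adding a large multiple of it to $\phi$ gives (A). Finally, move the boundary outwards through the slices and apply Proposition \ref{prop:degree}.
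\end{proof}

Next we build a model in which $R$ is a chain of small convex discs joined at crossings. A neighbourhood of $R$ in $Y$ is a product, and $R$ immerses in the unit disc of the plane $x_3=0$. So this neighbourhood immerses in $\R^3$. Pull back the Euclidean collar of the boundary of the convex domain
\[
x_4\geq Q=\epsilon(x_1^2+x_2^2+x_3^2),
\]
with $\epsilon$ small, and extend it to a shell by a partition of unity on $Y$.

Move a trivalent spine of $R$ so that it immerses in the edges of a fine hexagonal lattice, with its trivalent vertices all in the same class of lattice vertices. The mesh will be fixed in Lemma \ref{lem:deep}. Near the midpoint of each lattice edge of the spine, replace $Q$ by a convex function, even in $x_3$, which is affine near that point. The boundary now has small disjoint flat faces, numbered $1,\ldots,q$, and is strictly convex elsewhere.

Around each lattice vertex of the spine draw a convex plane curve, with a corner at each adjacent midpoint and smooth elsewhere. Arrange that the two corners at a midpoint are opposite sectors of a pair of straight lines whose lifts to the face are orthogonal. There is room to do this, since the midpoints around a vertex form an equilateral triangle and $\epsilon$ is small. The lifted curves join up to an immersed link with one crossing in each face. Raising one strand within each face gives links $L(\delta)$ with offsets $\delta=(\delta_1,\ldots,\delta_q)$.

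When no offset vanishes, $L(\delta)$ bounds a surface $R(\delta)$ made of the convex discs joined by half-twisted helicoidal bands. We frame $L(\delta)$ by the normal to $R(\delta)$. The sign of $\delta_k$ determines the sense of the $k$-th half twist. If the half twists cancel in pairs along each edge of the spine then $R(\delta)$ is isotopic to $R$.

By hypothesis the $k$-th band is cut by a sphere which meets the surface nowhere else, and we can take this sphere to miss the other faces. Let $w_k$ be the diffeomorphism of $Y$, supported in a neighbourhood $S^2\times[0,1]$ of the sphere, given by a full loop of rotations. It puts a full twist in the band. Choose its sense so that it changes the band with $\delta_k>0$ into the band with $\delta_k<0$, up to an isotopy which fixes the other faces. Since $\pi_1SO(3)=\Z/2$, the square $w_k^2$ is isotopic to the identity within its support.

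For a diffeomorphism $w$ of $Y$, let $D(w,\delta)$ be the problem obtained by transporting the model shell, its faces and the link $L(\delta)$ by $w$, and filling in by Lemma \ref{lem:shell}. We only use the finitely many products $w=w_1^{i_1}\cdots w_q^{i_q}$ with $i_k\in\{0,1\}$.

\begin{lem}\label{lem:deep}
If the mesh is fine enough, and then the offsets are small enough and non-zero, every solution of $D(w,\delta)$ which is pinched at all the crossings is immersed and has $e(f)=0$.
\end{lem}
\begin{proof}
Take a sequence of such solutions with $\delta\to0$. By Corollary \ref{cor:gap} every crossing belongs to the set $I$ of Proposition \ref{prop:compact}. A solution and the inclusion of $w(R(\delta))$ induce the same isomorphism of fundamental groups, and each boundary loop generates its own centraliser. So, after reparametrising near $\partial S$, they agree on homotopy classes of arcs. The arcs $\alpha_i$ are therefore isotopic to those which cut the bands. Hence the limit consists of minimal discs, each spanning one of the small lifted convex curves.

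Choose a convex function of $r$ which vanishes for $r\leq0$ and is strictly convex for $r\geq\frac12$. Integrating its Laplacian shows that the area of one of these discs in $r\geq\frac12$ is at most a constant times the length of its boundary. By the monotonicity formula the disc stays within a constant times the square root of that length from its boundary. These constants depend only on the model shell. So for a fine mesh each disc lies in a Euclidean chart. There $x_3=0$ on the disc, and by the Rad\'o--Kneser--Choquet theorem $(x_1,x_2)$ is a local diffeomorphism on its interior. Thus the disc is immersed away from its corners, with $\partial/\partial x_3$ as a normal field.

By Lemma \ref{lem:helicoid} the solutions are eventually immersed on the strips as well, and the normal to the helicoid in its face is nowhere tangent to them. This normal tends to $\pm\partial/\partial x_3$ at the two ends. These fields therefore fit together into a nowhere tangent field along the whole solution. On the boundary it is the framing given by $R(\delta)$, up to homotopy.
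\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
Fix $k$ and a product $w$ of $w_1,\ldots,w_{k-1}$. Write $D(w,\pm)$ to indicate the sign of $\delta_k$, the other offsets being fixed. We join these problems in a loop
\begin{equation}\label{eq:loop}
D(w,+)\longrightarrow D(w,-)\longrightarrow D(ww_k,+)\longrightarrow D(ww_k,-)\longrightarrow D(w,+).
\end{equation}
The first and third arrows move $\delta_k$ through zero. For the second and fourth, increase $|\delta_k|$ to a fixed size, undo the flattening of the $k$-th face, and interpolate linearly between the two shells. Then move the framed link by an isotopy and restore the face. The isotopy exists by the choice of $w_k$, and for the fourth arrow because $w_k^2$ is isotopic to the identity. Along these two arrows nothing changes near the other faces, and no double point is created.

All these paths, for all $k$, $w$ and small offsets, form a compact family. Apply Lemma \ref{lem:shell} and Corollary \ref{cor:gap} to the whole family. Then give all the offsets one small absolute value, chosen so that Lemma \ref{lem:deep} holds and ``pinched'' is an open and closed condition throughout. Let $P_k(D)$ count the solutions of $D$ which are pinched at the crossings $1,\ldots,k$. We show by downward induction that $P_k(D(w,\delta))$ is a constant, for all products $w$ of $w_1,\ldots,w_k$ and all signs of the offsets. The case $k=q$ is Lemma \ref{lem:deep}, and the case $k=0$ is the theorem.

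Suppose the claim holds for $k$. Put $a=P_{k-1}(D(w,+))$ and $a'=P_{k-1}(D(ww_k,+))$. By the second and fourth arrows of \eqref{eq:loop},
\[
P_{k-1}(D(w,-))=a',\qquad P_{k-1}(D(ww_k,-))=a .
\]
Along the first and third arrows consider the solutions which are pinched at $1,\ldots,k-1$ but not at $k$. By Proposition \ref{prop:compact} they form a compact open set. So their count $P_{k-1}-P_k$ is unchanged, provided the framing is carried along continuously. The framing so obtained differs from the one given by the new band. The difference is one full turn on each of the two strands, in the same sense. This multiplies the count by $t^\nu$, where $\nu=\pm2$ is the same for both arrows. Hence
\[
a'-c_2=t^\nu(a-c_1),\qquad a-c_4=t^\nu(a'-c_3),
\]
where the $c_i$ are values of $P_k$, and so constants. Eliminating $a'$ gives
\[
(1-t^{2\nu})a=c_4+t^\nu(c_2-c_3)-t^{2\nu}c_1 .
\]
The highest and lowest powers of $t$ show that $a$ is a constant. By symmetry so is $a'$.
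\end{proof}

\section{Cutting along a closed geodesic.}

Now let $\rho$ be a disc bundle representation. Fix a non-separating simple closed curve on $\Sigma$. We write $\gamma$ for its class in $\pi_1\Sigma$ and for the corresponding closed geodesic in $X$.

\begin{prop}\label{prop:cut}
There is $r_1>0$ with the following property. Let $X'\to X$ be a cover of finite degree $k$ to which $\gamma$ lifts as a closed geodesic with an embedded tube of radius $r_1$. Then $P(X')$ is an integer multiple of $t^{ke}$.
\end{prop}

We will impose finitely many lower bounds on $r_1$, none depending on $X'$. Write $\Sigma'$ for the corresponding cover of $\Sigma$.

On $N/\langle\gamma\rangle$ use normal coordinates $(r,y)$ about the closed geodesic, so that the metric is $dr^2+h_r$ with $\dot h_r>0$. Write $T(r)$ for the tube of radius $r$. The point $y$ lies in the unit normal bundle $Y_0\simeq S^1\times S^2$, which we identify with the ideal boundary. The limit set of $\rho$ projects to two disjoint Jordan curves $\Lambda_\pm\subset Y_0$.

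Our model is the flat tube
\[
B=\{(x,s,u)\in\R/\Z\times\R\times\R^2:\ s^2+|u|^2\leq100\}.
\]
Fix an absolute constant $0<\eta<1/100$, small enough for Lemma \ref{lem:neck}. Let $V_\pm\subset\partial B$ be the solid tori given by $\pm s>0$ and $|u|<\eta/2$. A trivialisation of the normal bundle of $\gamma$ identifies $Y_0$ with $\partial B$.

\begin{lem}\label{lem:tame}
This identification is isotopic to a diffeomorphism $\kappa$ with $\kappa(\Lambda_\pm)\subset V_\pm$.
\end{lem}
\begin{proof}
The ideal boundary of $X$ is a circle bundle over $\Sigma$, and $Y_0\setminus(\Lambda_+\cup\Lambda_-)$ is its pull-back to the annular cover of $\Sigma$. So this set is homeomorphic to $T^2\times\R$. A cross-section divides $Y_0$ into compact pieces $H_\pm\supset\Lambda_\pm$. Loops can be pushed off a Jordan curve in a $3$-manifold, so $\pi_1T^2$ maps onto $\pi_1H_\pm$. Hence the $H_\pm$ are solid tori, and form a genus one Heegaard splitting of $S^1\times S^2$. Such a splitting is diffeomorphic to the standard one. Every diffeomorphism of $S^1\times S^2$ is isotopic to one preserving the standard splitting \cite{Glu}. So we can move the splitting to the standard one by an isotopy, and then shrink the $H_\pm$ into the $V_\pm$.
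\end{proof}

Choose neighbourhoods $O_1\Subset O_2\Subset\kappa^{-1}(V_+\cup V_-)$ of $\Lambda_+\cup\Lambda_-$. Choose functions $\beta_1,\beta_2:Y_0\to[0,1]$ with $\beta_j=1$ on $O_j$, where $\beta_1$ is supported in $O_2$ and $\beta_2$ in $\kappa^{-1}(V_+\cup V_-)$.

For any $r_0$, the union of the convex core of $X'$ with $T(r_0)$ lifts to a uniformly quasi-convex subset of $N$. So it lies in the interior of a smooth strictly convex domain $C\subset X'$ which is everywhere at distance less than an absolute constant $b$ from it \cite{Bow,ParP}. Fix $r_0$ so large that the following hold where $r\geq r_0$.
\begin{enumerate}
\item[(a)] Points within distance $b$ of the convex hull of the limit set have $y\in O_1$.
\item[(b)] The level sets of $r-(b+1)\beta_1(y)$ are strictly convex.
\end{enumerate}
For (b), note that $\beta_1(y)$ extends smoothly to the boundary of the projective ball model, away from the ends of the axis. So its first two covariant derivatives tend to zero as $r\to\infty$. The other lifts of $T(r_0)$ to $N$ are within $r_0$ of the convex hull, and are far away when $r_1$ is large. Hence we may assume that, on the preimage of $C$ in $N/\langle\gamma\rangle$,
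\begin{equation}\label{eq:outer}
r\geq r_0+b\quad\text{implies}\quad y\in O_1 .
\end{equation}

Now replace $T(r_0)$ by a small rescaled copy of $B$, attached by $\kappa$. We continue to write $r$ for the radial distance, shifted to equal $r_0$ on $\partial B$, and we keep the unscaled coordinates $(x,s,u)$. Let $k_r$ be the slice metrics of this copy, with the scale chosen so that $k_r<h_r$ near $r=r_0$. On a thin layer $r_0-\epsilon\leq r\leq r_0$ use the metrics $(1-\beta)k_r+\beta h_r$, where $\beta$ increases from $0$ to $1$ with derivative $O(1/\epsilon)$. Put
\[
\Psi(y)=r_0-2\epsilon+2\epsilon\beta_2(y)+(b+1)\beta_1(y).
\]

\begin{lem}\label{lem:metric}
For small $\epsilon$ the hypersurfaces $r=\Psi(y)+c$, $c\geq0$, are strictly $2$-convex within $T(r_0+b+1)$. For large $r_1$ the new metric on $C$ is joined to the old one through admissible metrics.
\end{lem}
\begin{proof}
Where $\beta_1\neq0$ we have $\beta_2=1$ and $r\geq r_0$, so (b) applies. Elsewhere $\Psi$ differs from a constant by $O(\epsilon)$ in $C^2$. The second fundamental form of the graph is a positive multiple of
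\[
\tfrac12\dot h-\nabla^2\Psi+\tfrac12\big(d\Psi\otimes\dot h(\nabla\Psi,\cdot)+\dot h(\nabla\Psi,\cdot)\otimes d\Psi\big),
\]
where $h$ is now the new slice metric. As $\epsilon\to0$ the metrics $h$ stay in a compact set. The form $\dot h$ is non-negative and $O(1/\epsilon)$, and its trace on $2$-planes is bounded below by a positive constant. The other terms are $O(\epsilon)$, which proves the first claim.

To return to the old metric, first undo $\kappa$ by its isotopy, the scale of $B$ being taken small enough for the whole isotopy. Next stretch the layer until the tube again has radius $r_0$. The two metrics now have the same normal coordinates, and we interpolate linearly. Throughout, $\dot h$ is non-negative and has rank at least two. So the square of the distance to the core is strictly $2$-convex on the tube, and a large multiple of it satisfies (A) there. Continue this function outwards as $\phi=F(r)$ with $F'\geq0$ and $F''\geq-\frac12$, until it becomes constant. Outside $T(r_0)$ we then have
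\begin{equation}\label{eq:margin}
\tr_\Pi\nabla^2\phi-K(\Pi)\geq\tfrac12 .
\end{equation}
If $r_1$ is large $\phi$ extends as a constant over the rest of $C$.
\end{proof}

From now on we use the new metric. Let $W$ be obtained from $C$ by removing the points of $T(r_0+b)$ with $r>\Psi(y)$, and the points of the flat region $r\leq r_0-\epsilon$ with $|u|>\eta$. This is an admissible manifold. It contains the flat cylinder
\[
Z=\{|s|\leq9,\ |u|\leq\eta\}.
\]
Every closed solution in $C$ lies in $W$. Indeed, by \eqref{eq:outer} and Lemma \ref{lem:metric} the function $r-\Psi$ has no positive maximum on the part of the solution in $T(r_0+b+1)$. So on $r=r_0-\epsilon$ the solution lies over $V_+\cup V_-$, and convexity of $|u|$ gives $|u|\leq\eta/2$ inside. Therefore $P(X')=P(W)$.

The domain $W$ is obtained from $C$ by pushing the boundary in along radial lines. So $\partial W$ is a circle bundle over $\Sigma'$ and $\pi_1W=\pi_1\Sigma'$. By \eqref{eq:outer}, in $N/\langle\gamma\rangle$ the solid torus $Z\cap\{s=0\}$ separates the part of the lift of $W$ lying over $V_+$ from the part lying over $V_-$. In $W$ it is therefore dual to the non-zero cohomology class given by intersection with $\gamma$ on $\Sigma'$. Its boundary torus does not separate the irreducible manifold $\partial W$, so it is incompressible there. Hence this torus is isotopic to the vertical torus over $\gamma$ \cite{Wal}. Its meridian is null-homotopic in $W$, and so is the fibre.

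Cut $W$ along $s=0$ and prolong each side by one unit. This gives an admissible manifold $\hat W$, mapping isometrically to $W$, with two overlapping ends
\[
Z_+=\{-1\leq s\leq9,\ |u|\leq\eta\},\qquad Z_-=\{-9\leq s\leq1,\ |u|\leq\eta\}.
\]
Let $S$ be $\Sigma'$ cut along $\gamma$. The two cuts give the same HNN decomposition of $\pi_1\Sigma'$, so $\pi_1\hat W=\pi_1S$. For functions $v=(v_+,v_-)$ from $\R/\Z$ to the open disc $|u|<\eta$, let $L_v$ consist of the graphs of $v_\pm$ in the end faces $\{s=\mp1\}$ of $Z_\pm$. Frame it by $\partial/\partial u_1$. Perturbations of the metric will be supported outside $T(r_1)$.

\begin{lem}\label{lem:neck}
For large $r_1$ the following hold.
\begin{enumerate}
\item A closed solution in $W$ meets $Z\cap\{|s|\leq7\}$ in a single graph $u(x,s)$, whose derivatives are $O(\eta)$.
\item A solution in $\hat W$ with boundary $L_v$ meets $Z_\pm\cap\{0\leq\pm s\leq7\}$ in a single such graph. If the derivatives of $v$ are $O(\eta)$, the graph extends to the boundary with small gradient.
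\end{enumerate}
\end{lem}
\begin{proof}
First we show that no level curve $s=s_0$, $|s_0|\leq8$, bounds a disc in the domain. Suppose one does, and that the disc leaves it in the direction of increasing $s$. The adjacent part of the disc in $s_0\leq s\leq s_0+1$ lifts to the universal cover of $Z$. On it the function
\[
G=x+30|u|^2+\log\sin\pi(s-s_0)
\]
has an interior maximum. But the level sets of $G$ are strictly $2$-convex. For a unit vector $\xi$ tangent to one of them has $\pi^2\cot^2(\pi(s-s_0))\,ds(\xi)^2\leq2$, so the last term of $G$ contributes at least $-24$ to the trace on a tangent plane. The middle term contributes at least $60(1-(60\eta)^2)>30$. This is a contradiction. The other direction is the same, and a disc running towards an end face of $\hat W$ would give $s$ an interior extremum.

So the level curves are homotopic to $\gamma$, and each component of the solution over $|s|\leq8$ is an annulus. Since $s$ is harmonic and has no interior extremum, it takes its two extreme values on the two boundary curves. So $s$ is the real part of a conformal coordinate on the annulus. The function $u$ is harmonic and bounded by $\eta$, so its derivatives are $O(\eta)$ at distance one from the boundary. Conformality gives $(\partial x)^2=-\frac14-(\partial u)^2$. Hence $(x,s)$ is a local diffeomorphism there. It has degree one, so the annulus is a graph.

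In case (2) each annulus must contain the boundary curve in its end, so there is exactly one. As $\eta\to0$ this annulus has bounded area, and the estimates in the proof of Proposition \ref{prop:compact} make it converge smoothly up to the boundary to the cylinder $u=0$. This proves (2).

In case (1) there is at least one annulus, because the cross-section is dual to a non-zero class. Suppose there are two. Their curves $s=0$ then bound an annulus $F\subset\Sigma'$ containing points with $|s|=8$. The distance to the core has no interior maximum on $F$ within $T(r_1)$, so $F$ must leave $T(r_1)$. By the monotonicity formula its area outside $T(r_0)$ tends to infinity with $r_1$. But $\partial F$ consists of two graphs with small derivatives. So \eqref{eq:GB} and \eqref{eq:margin} bound this area independently of $r_1$.
\end{proof}

\begin{lem}\label{lem:open}
The polynomial $P(W)$ equals the polynomial of the problem $(\hat W,L_0)$.
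\end{lem}
\begin{proof}
Perturb the metric so that the closed solutions in $W$ are immersed and non-degenerate. For a solution $f$ in $\hat W$, with graphs $u_\pm$ in $Z_\pm$, set
\[
K(f)=\big(u_-(\cdot,-1),\ u_+(\cdot,1)\big).
\]
For $\sigma\in[0,1]$ consider the solutions whose boundary $L_v$ satisfies $v=\sigma K(f)$. By Lemma \ref{lem:neck} and Proposition \ref{prop:compact} they form a compact set. At $\sigma=0$ we have the problem $(\hat W,L_0)$. At $\sigma=1$ the graphs $u_\pm$ over $|s|\leq1$ are minimal, with small gradient and the same boundary values. They therefore coincide, and $f$ closes up to a solution in $W$. By Lemma \ref{lem:neck}(1) every closed solution arises in this way exactly once. The field $\partial/\partial u_1$ is nowhere tangent on the overlap, so $e(f)$ is the Euler number of the normal bundle of the closed surface.

By interior regularity $K$ has compact derivative on the manifolds of Lemma \ref{lem:branch}. So the map $(\g,v,f)\mapsto(\g,v-\sigma K(f))$ is Fredholm on each of them, with the same index as the projection. Taking the preimage of a generic nearby value, for all $\sigma$, gives a compact one-dimensional cobordism consisting of immersed solutions.

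It remains to compare signs. The linearised problem belongs to the family
\[
\xi\longmapsto\big((J+\lambda)\xi,\ \xi|_{\partial S}-\sigma\,dK(\xi)\big),\qquad\lambda\geq0 .
\]
This is invertible for large $\lambda$, because solutions of $(J+\lambda)\xi=0$ then decay rapidly away from the boundary. So the family orients the cobordism, and at $\sigma=0$ gives the usual signs. At $\sigma=1$, describe $\xi$ by the difference $\xi_+-\xi_-$ on the overlap, and by the section over $\Sigma'$ obtained by patching $\xi_\pm$ with a cut-off function. The operator becomes triangular. Its diagonal entries are $J+\lambda$ on the closed surface and the Dirichlet problem for $J+\lambda$ on the overlap. The second is invertible for all $\lambda\geq0$, since the overlap is nearly flat. Hence the sign is $(-1)^{\ind}$ for the closed surface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
In the flat part of each end of $\hat W$ impose the further condition $1\pm s\geq12|u|^2/\eta^2$. It holds on $L_0$ and where the end meets $r=r_0-\epsilon$. By convexity it holds on every solution of $(\hat W,L_0)$. Rounding the corners of the resulting domain gives an admissible manifold $M$, with smooth strictly $2$-convex boundary containing $L_0$, and with the same solutions.

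The boundary $\partial M$ is obtained by cutting the circle bundle $\partial W$ along the vertical torus over $\gamma$ and attaching two solid tori. Their meridians are fibres and their cores form $L_0$. Hence
\[
(\partial M,L_0)\simeq(\partial(S\times D^2),\ \partial S\times\{0\}).
\]
The surface $R=(S\times\{1\})\cup(\partial S\times[0,1])$ spans $L_0$. For each proper arc $\alpha\subset S$ the sphere $\partial(\alpha\times D^2)$ meets $R$ in the corresponding arc. So Theorem \ref{thm:ribbon} applies, and the polynomial is a constant for the framing given by $R$.

For the framing $\partial/\partial u_1$ it is therefore a multiple of $t^{e_0}$, where $e_0$ is the relative Euler number of the normal bundle of $R$ pushed into the interior of $M$. As this surface is embedded, $e_0$ is the intersection number of two representatives of its class whose boundaries are displaced along the framing. We can choose the representatives to be disjoint parallel cylinders in the overlapping ends. They then close up to two representatives of $\Sigma'$ in $W$ with the same intersections. So $e_0=ke$, and Lemma \ref{lem:open} completes the proof.
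\end{proof}

\section{The degree of the holonomy map.}

For the metric of $X$, or a small perturbation of it, let $E$ be the energy of the harmonic map as a function on Teichm\"uller space. It is smooth \cite{EelL} and proper \cite{GolW}, and its critical points are the closed solutions. At an immersed solution the Hessian of $E$ has the same index and nullity as that of the area (cf.\ \cite{EjiM}). To see this, regard energy as a function of both the map and the conformal structure. Its Hessian is positive in the direction of the map. It exceeds the Hessian of area except on conformal variations, and each normal field is the normal part of exactly one of these. Teichm\"uller space is contractible, so Morse theory gives
\begin{equation}\label{eq:one}
P(X)(1)=1 .
\end{equation}
The same applies to every finite cover of $X$.

\begin{lem}\label{lem:smith}
Let $X_2\to X_1$ be a cyclic cover of odd prime degree $p$, where $X_1$ is a finite cover of $X$. Then $P(X_2)(t)\equiv P(X_1)(t^p)\pmod p$.
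\end{lem}
\begin{proof}
Regard the solutions in $X_2$ as surfaces in $X_1$. They are $\pi_1$-injective, so one which is not prime factors through an unbranched cover. It is then the lift of a solution in $X_1$. By Lemma \ref{lem:branch} we can therefore perturb the metric of $X_1$ so that its own solutions are immersed and non-degenerate, and so that all solutions in $X_2$ are immersed.

The critical set of the energy for $X_2$ is then a disjoint union of compact sets $\caZ_j$, on which $e(f)=j$. The coefficient of $t^j$ in $P(X_2)$ is the index of the gradient of the energy at $\caZ_j$. The deck group $\Z/p$ preserves the energy and each $\caZ_j$. Its fixed set is the Teichm\"uller space for $X_1$, on which the energy is $p$ times that for $X_1$. Lifting a solution multiplies $e(f)$ by $p$.

Perturb the energy near $\caZ_j$ to an invariant Morse function. The critical points off the fixed set come in orbits of $p$ points with equal signs. At a fixed critical point the negative directions normal to the fixed set form a real representation of $\Z/p$ without invariants, which has even dimension. So modulo $p$ the index at $\caZ_j$ equals the index of the restriction to the fixed set.
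\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $\gamma$ and $r_1$ as in Proposition \ref{prop:cut}, and let $p$ be an odd prime. Only finitely many double cosets $\langle\gamma\rangle h\langle\gamma\rangle$, $h\notin\langle\gamma\rangle$, move the axis of $\gamma$ to within distance $2r_1$ of itself. Their representatives $h$ do not commute with $\gamma$. Surface groups are residually finite $p$-groups, so there is a normal subgroup $H\subset\pi_1\Sigma$ of $p$-power index which contains none of the commutators $[h,\gamma]$. The subgroup $\langle\gamma\rangle H$ then avoids all these double cosets. In the corresponding cover $X'$, of degree $k$, the geodesic $\gamma$ has an embedded tube of radius $r_1$. By Proposition \ref{prop:cut} and \eqref{eq:one}, $P(X')=t^{ke}$.

Every subgroup of a finite $p$-group is subnormal, so $X'\to X$ is a composite of cyclic covers of degree $p$. By Lemma \ref{lem:smith}, $P(X)(t^k)\equiv t^{ke}\pmod p$. Hence $P(X)\equiv t^e\pmod p$ for every odd prime $p$.
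\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The set $\caQ$ is open by structural stability \cite{GuiW}. A convex cocompact surface group which preserves a complex line has maximal Toledo invariant. So the points of $\caQ$ are irreducible, and are smooth points of the character variety, which has real dimension $16(g-1)$.

Suppose $\rho\in\caQ$ has a $\pm$-holomorphic minimal surface. Its image is a compact curve in a strictly pseudoconvex manifold, so it has negative self-intersection \cite{Gra}. The adjunction formula then gives $\frac32|\tau|>2(g-1)$. By \cite{LofM} the $\pm$-holomorphic surfaces with this Toledo invariant form a manifold of complex dimension $9(g-1)-\frac32|\tau|<8(g-1)$. The other branched surfaces form proper analytic subsets of the families of \cite{LofM}, which have complex dimension $8(g-1)$. So for almost every $\rho\in\caQ$ all minimal surfaces lie in $\caV$.

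By Sard's theorem almost every $\rho$ is also a regular value of the holonomy map on $\caV$. The proof of \cite[Thm 1.1]{McI} shows that at points of $\caV$ the Hopf differential, which is the derivative of $E$, is a submersion as a function of $\rho$. Hence the regular points of the holonomy map are exactly the non-degenerate critical points of $E$. For these $\rho$ no perturbation is needed in the definition of $P(X)$. Part (1), and the existence of the component, now follow from Theorem \ref{thm:count} and \eqref{eq:labels}.

For (2), approximate $\rho$ by representations to which (1) applies, and take a surface in $\caV(d_1,d_2)$ for each. These have bounded area, and the energy functions are uniformly proper near $\rho$. So a subsequence converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lag}]
The minimal Lagrangian immersions are exactly the points of $\caV(0,0)$ \cite{LofM}, and they have $\tau=0$. They are strictly stable, because $\CH^2$ has negative Ricci curvature \cite{Oh}. So each has sign $+1$, and each persists under small deformations of $\rho$. By Theorem \ref{thm:degree}(1) their number is $1$ for almost every $\rho$ when $e=2g-2$, and $0$ for almost every $\rho$ otherwise. By persistence these are upper bounds for every $\rho$. The last statement is Theorem \ref{thm:degree}(2).
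\end{proof}

\begin{rem}
Any restriction on the normal bundles of minimal surfaces now restricts $e$. For non-maximal $\tau$, \eqref{eq:range} gives
\[
-2(g-1)+\tfrac12|\tau|<e\leq2(g-1)-\tfrac32|\tau| .
\]
For metrics close to that of $\RH^4$ the Gauss and Ricci equations give $|e|<2(g-1)$. These contain the convex cocompact case of the inequality proposed in \cite{GroLT}.
\end{rem}

\begin{rem}
The surfaces with $\chi(T\Sigma^\perp)=e$ have algebraically no double points, but nothing here shows that they are embedded or of least area. The disc bundle hypothesis is used in Lemma \ref{lem:tame} and to find the spheres required by Theorem \ref{thm:ribbon}. The polynomial $P(X)$ is defined for every convex cocompact surface group, and we have not computed it when the limit set is knotted.
\end{rem}

\end{document}
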